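\documentclass[12pt, reqno]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\vb}{\,|\,}

\begin{document}

\title[The conifold Riemann-Hilbert problem]{A short solution of the Riemann-Hilbert problem\\ for the resolved conifold}
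\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bridgeland's theorem that the Riemann-Hilbert problem defined by the Donaldson-Thomas invariants of the resolved conifold has a unique solution, expressible through double and triple sine functions. The solution is a product of gamma functions, which converges when its factors are grouped in threes. One inequality gives the convergence and both boundary conditions, and Euler's reflection formula gives all the jumps. We also recover the $\tau$-function and its genus expansion.
\end{abstract}

\maketitle

\section{Introduction}

Bridgeland \cite{RHDT} showed how Donaldson-Thomas (DT) invariants give rise to a Riemann-Hilbert problem for maps from $\bC^*$ into a twisted algebraic torus. In \cite{Con} he solved this problem for the resolved conifold, and related the resulting $\tau$-function to the topological string free energy. His method is to write down a candidate built from Barnes double and triple sine functions, and then to check the required properties one at a time. Here we give a much shorter proof of the same results. Existence and uniqueness will need no special function theory beyond two classical formulae for Euler's gamma function.

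\subsection{The BPS structures}

The resolved conifold is the total space of $\mathcal{O}(-1)^{\oplus 2}$ over $\bP^1$. Its DT theory attaches the following data, called a doubled BPS structure, to each point of
\[M=\big\{(v,w)\in \bC\times\bC^*: v/w\notin\bZ\big\}.\]
\begin{itemize}
\item[(i)] A lattice $\Gamma=\Gamma_{\leq 1}\oplus\Gamma_{\geq 2}$, where $\Gamma_{\leq 1}=\bZ\beta\oplus\bZ\delta$ and $\Gamma_{\geq 2}=\bZ\beta^\vee\oplus\bZ\delta^\vee$ is its dual. It carries the skew-symmetric form which vanishes on each summand and satisfies
\[\pair{a\beta+b\delta}{\beta^\vee}=-a,\qquad \pair{a\beta+b\delta}{\delta^\vee}=-b.\]
\item[(ii)] A homomorphism $Z\colon\Gamma\to\bC$, which is arbitrary on $\Gamma_{\geq 2}$ and is given on $\Gamma_{\leq 1}$ by
\[Z(\gamma)=2\pi i\, z(\gamma),\qquad z(a\beta+b\delta)=av+bw.\]
\item[(iii)] Integers $\Omega(\gamma)$ for $\gamma\in\Gamma$, of which the nonzero ones are
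\begin{equation}\label{omega}
\Omega(\pm\beta+n\delta)=1\quad (n\in\bZ),\qquad \Omega(n\delta)=-2\quad (n\in\bZ\setminus\{0\}).
\end{equation}
\end{itemize}
The choice of $(v,w)$ and of $Z$ on $\Gamma_{\geq 2}$ amounts to a point of $T^*M$. When $\Omega(\gamma)\neq 0$ we call the class $\gamma$ and the ray $\bR_{>0}\cdot Z(\gamma)$ active.

\subsection{The Riemann-Hilbert problem}

The target of the problem is the twisted torus $\bT$, whose points are the maps $g\colon\Gamma\to\bC^*$ with $g(\alpha+\alpha')=(-1)^{\pair{\alpha}{\alpha'}}g(\alpha)g(\alpha')$. We put $x_\alpha(g)=g(\alpha)$, and fix a point $\xi\in\bT$, the constant term. For every non-active ray $r=\bR_{>0}\cdot\rho$ there is an unknown holomorphic map $\Phi_r$ from the half-plane $\bH_r=\{t:\Re(t/\rho)>0\}$ to $\bT$. We write its components as
\begin{equation}\label{psi}
\Phi_{r,\alpha}(t)=x_\alpha(\Phi_r(t))=e^{-Z(\alpha)/t}\cdot\xi(\alpha)\cdot\Psi_{r,\alpha}(t),\qquad \alpha\in\Gamma.
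\end{equation}
The functions $\Psi_{r,\alpha}$ must jump in a prescribed way as $r$ moves, tend to $1$ at $t=0$, and grow at most polynomially at $t=\infty$. The exact conditions are given in Problem \ref{rh}.

Let $P(r)$ be the set of active classes $\gamma$ with $-z(\gamma)\in\bH_r$. Define the level of $a\beta+b\delta$ to be $|b|$, and let $P_n(r)\subset P(r)$ be the finite set of classes of level $n$. Let
\[\Lambda(y)=\frac{e^{y}\cdot\Gamma(y)}{\sqrt{2\pi}\cdot y^{y-1/2}},\qquad y\in\bC\setminus\bR_{\leq 0},\]
be the gamma function divided by its Stirling approximation. The following is \cite[Theorem 1.1]{Con}, together with the formula by which we shall prove it.

\begin{thm}\label{main}
Take any point of $T^*M$, and any $\xi\in\bT$ which is identically $1$ on $\Gamma_{\leq 1}$. Then the Riemann-Hilbert problem has exactly one solution, namely
\begin{equation}\label{product}
\Psi_{r,\alpha}(t)=\prod_{n\geq 0}\bigg(\prod_{\gamma\in P_n(r)}\Lambda\Big(\frac{z(\gamma)}{-t}\Big)^{\Omega(\gamma)\pair{\gamma}{\alpha}}\bigg).
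\end{equation}
This product has a closed form in terms of Barnes double and triple sine functions.
\end{thm}

The closed form is stated in Theorem \ref{closed}. The brackets in \eqref{product} matter: since $\log\Lambda(y)\sim 1/(12y)$, the individual factors for $\alpha=\delta^\vee$ do not even tend to $1$. But for large $n$ the set $P_n(r)$ consists of three equally spaced classes with weights $1,-2,1$, and so contributes a second difference. From this we will obtain the bound
\[|\log\Psi_{r,\alpha}(t)|\leq k\cdot\log(1+|t|),\qquad t\in\bH_r,\]
which contains the conditions at $0$ and at $\infty$ simultaneously.

\subsection{The $\tau$-function}

A $\tau$-function for these solutions is a non-vanishing holomorphic function of $(v,w,t)$, homogeneous of degree $0$, such that
\begin{equation}\label{taueq}
\frac{\partial}{\partial t}\log\Psi_{r,\beta^\vee}=-\frac{\partial}{\partial v}\log\tau,\qquad
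\frac{\partial}{\partial t}\log\Psi_{r,\delta^\vee}=-\frac{\partial}{\partial w}\log\tau.
\end{equation}
Here $(v,w)$ varies so that $r$ remains non-active, and the signs are those of \cite[Sections 2.5 and 5.3]{Con}. We shall see in Section \ref{symm} that a rescaling and a change of basis reduce every case to $r=\bR_{<0}$ and $0<\Re(v)<\Re(w)$. Let $C$ be the contour running along the real axis from left to right, indented so as to pass just above $0$. We write $B_n$ for the Bernoulli numbers and $\Li_d$ for the polylogarithms, with branches as in Section \ref{poly}.

\begin{thm}\label{tauthm}
For $r=\bR_{<0}$ and $0<\Re(v)<\Re(w)$, a $\tau$-function is given by
\[\log\tau=-\int_C\frac{e^{vs}-1}{e^{ws}-1}\cdot\frac{e^{ts}}{(e^{ts}-1)^2}\,\frac{ds}{s}
+\Big(\frac{w}{2\pi i t}\Big)^2\big(\Li_3(e^{2\pi i v/w})-\zeta(3)\big)+\frac{\pi i v}{12w}.\]
Put $c_0=\zeta'(-1)+\frac{1}{12}\log(2\pi)-\frac{\pi i}{24}$. Then as $t\to 0$ in $\bH_r$
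\begin{align*}
\log\tau\sim c_0-\frac{1}{12}\log\Big(\frac{-w}{t}\Big)+\frac{\pi i v}{12w}
&+\sum_{g\geq 1}\frac{B_{2g}\,\Li_{3-2g}(e^{2\pi i v/w})}{2g\,(2g-2)!}\Big(\frac{2\pi i t}{w}\Big)^{2g-2}\\
&+\sum_{g\geq 2}\frac{B_{2g}\,B_{2g-2}}{2g\,(2g-2)\,(2g-2)!}\Big(\frac{2\pi i t}{w}\Big)^{2g-2}.
\end{align*}
\end{thm}

\begin{remark}
This is \cite[Theorem 1.2]{Con}, except that $c_0$ is missing there. It corresponds to a constant of integration in the proof of \cite[Proposition 4.7]{Con} which homogeneity does not determine. The omission is harmless, since $e^{-c_0}\tau$ is also a $\tau$-function.
\end{remark}

\subsection{Relation to earlier work}

The proof in \cite{Con} converts the problem into difference equations. It then locates the zeros and poles of the sine functions, proves reflection relations to deal with the rays at which active rays accumulate, and derives eight asymptotic expansions at $0$ and $\infty$, from which the exponential prefactors are read off. The case $v/w\in\bR$ requires a separate argument. None of these steps occurs below, and we use no result of \cite{Con}.

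Several of our ingredients are due to others. When there are finitely many active classes, the formula \eqref{product} is Bridgeland's \cite[Theorem 3.2]{RHDT}; see also Barbieri \cite{Bar}. The use of the reflection formula for the jumps, the Liouville argument for uniqueness, and the expression of $\tau$ by Barnes $G$-functions all come from \cite{RHDT}. The infinite product of $G$-functions is presumed to diverge in \cite[Remark 1.3]{Con}. Expressions for multiple gamma functions as products of ordinary ones are classical \cite{KO,Shi}.

The closest work to ours is that of Alexandrov and Pioline \cite[Section 3]{AP}. They insert Binet-type integrals into the formulae of the finite case, sum over the conifold spectrum under the integral sign, and find principal value integrals which agree with the functions of \cite{Con}. They also point out the role of the relation $1+1-2=0$. They treat this as one of several prescriptions for a sum which is not absolutely convergent, and the computation in Section \ref{potential} is essentially theirs. What we add is the estimate of Proposition \ref{key}, which makes the product into a direct existence proof, independent of any identification with known functions.

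Another route to these functions is Borel summation, carried out by Alim, Saha, Teschner and Tulli \cite{ASTT}; see also \cite{GK}. It involves computing a Borel transform, its Stokes jumps, and their limits at the accumulation rays. The potential $W$ of Section \ref{potential} is closely related to the resummed Nekrasov-Shatashvili free energy of \cite{AHT}. For other geometries see \cite{BT}, where the condition at $\infty$ is dropped, and \cite{CT,Kos}. Koseki's work \cite{Kos} on flopping contractions takes its analytic input from \cite{Con}.

\section{The conifold Riemann-Hilbert problem}

This section states the problem precisely and records its symmetries. From now on we write
\[u=-t.\]

\subsection{Active rays}\label{rays}

The set of active rays is preserved by $-1$. It is also closed, because its only possible accumulation points are the rays through $\pm Z(\delta)$, which are active. For a non-active ray $r=\bR_{>0}\cdot\rho$ we have
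\begin{equation}\label{pr}
P(r)=\{\gamma\text{ active}:\Im(Z(\gamma)/\rho)<0\}.
\end{equation}
Hence $P(r)$ contains exactly one member of each active pair $\pm\gamma$, and does not change when $r$ is moved slightly. If $\gamma\in P(r)$ and $t\in\bH_r$, then $z(\gamma)$ and $u$ lie in the same open half-plane. So $z(\gamma)/u\notin\bR_{\leq 0}$, and each factor of \eqref{product} is holomorphic and non-vanishing on $\bH_r$.

\subsection{Statement of the problem}

The torus $\bT$ has the Poisson bracket $\{x_\alpha,x_{\alpha'}\}=\pair{\alpha}{\alpha'}x_\alpha x_{\alpha'}$. The partially-defined automorphism $\bS(\Delta)$ attached to a sector $\Delta$ is the composite, over the active rays $\ell\subset\Delta$, of the time $1$ flows of the Hamiltonians $-\sum_{Z(\gamma)\in\ell}\Omega(\gamma)\Li_2(x_\gamma)$. The functions $x_\gamma$ with $\gamma\in\Gamma_{\leq 1}$ Poisson commute, so they are constant along all these flows. Thus each flow moves $\log x_\alpha$ at the constant rate $\sum_{Z(\gamma)\in\ell}\Omega(\gamma)\pair{\gamma}{\alpha}\log(1-x_\gamma)$, and
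\[\bS(\Delta)^*(x_\alpha)=x_\alpha\cdot\prod_{Z(\gamma)\in\Delta}(1-x_\gamma)^{\Omega(\gamma)\pair{\gamma}{\alpha}}.\]
With the jump condition $\Phi_{r_2}=\bS(\Delta)\circ\Phi_{r_1}$ written out in components, the problem of \cite[Section 2.4]{Con} reads as follows.

\begin{problem}\label{rh}
Find holomorphic maps $\Phi_r\colon\bH_r\to\bT$, one for each non-active ray $r$, such that the functions \eqref{psi} have the following properties for all $\alpha\in\Gamma$.
\begin{itemize}
\item[(RH1)] If $\Delta$ is a sector of angle less than $\pi$, bounded in clockwise order by non-active rays $r_1,r_2$, then for small $t\in\bH_{r_1}\cap\bH_{r_2}$
\[\Psi_{r_2,\alpha}(t)=\Psi_{r_1,\alpha}(t)\cdot\prod_{Z(\gamma)\in\Delta}\big(1-\Phi_{r_1,\gamma}(t)\big)^{\Omega(\gamma)\pair{\gamma}{\alpha}}.\]
\item[(RH2)] For each $r$, we have $\Psi_{r,\alpha}(t)\to 1$ as $t\to 0$ in $\bH_r$.
\item[(RH3)] For each $r$, there is $k>0$ with $|t|^{-k}<|\Psi_{r,\alpha}(t)|<|t|^k$ for all large $t\in\bH_r$.
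\end{itemize}
\end{problem}

In (RH3) it makes no difference whether one uses $\Psi_{r,\alpha}$ or $\Phi_{r,\alpha}$, since their ratio has a nonzero limit at $\infty$. The condition $\Phi_r(t)\in\bT$ says that $\alpha\mapsto\Psi_{r,\alpha}(t)$ is a homomorphism $\Gamma\to\bC^*$.

\subsection{Symmetries}\label{symm}

Problem \ref{rh} and the formula \eqref{product} are unaffected if $Z$, $t$ and the rays are all multiplied by the same nonzero complex number. So when considering a single non-active ray we may take $r=\bR_{<0}$. Then $\Re z(\gamma)\neq 0$ for all active $\gamma$, the set $P(r)$ is cut out by $\Re z(\gamma)>0$, and $\bH_r$ is the half-plane $\Re(u)>0$.

Next, the formula \eqref{omega} takes the same form in each of the bases $(\beta+m\delta,\pm\delta)$ of $\Gamma_{\leq 1}$, where $m\in\bZ$. Problem \ref{rh} does not refer to a basis, and the equations \eqref{taueq} keep their form if the dual basis and the co-ordinates $(v,w)$ are changed accordingly. Choosing first the sign of $\delta$ and then $m$, we can therefore arrange that
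\begin{equation}\label{normal}
r=\bR_{<0},\qquad 0<\Re(v)<\Re(w),\qquad \Re(u)>0.
\end{equation}
With levels measured in the new basis, we then have
\begin{equation}\label{levels}
P_0(r)=\{\beta\},\qquad P_n(r)=\{n\delta-\beta,\ n\delta,\ n\delta+\beta\}\quad (n\geq 1).
\end{equation}
The region \eqref{normal} is a product of half-planes in the variables $v$, $w-v$ and $u$. So an identity between holomorphic functions on it can be checked for real $v,w,u$.

\section{Gamma and sine functions}

Here we collect the classical facts to be used. Only Section \ref{gammasec} is needed for existence and uniqueness.

\subsection{The gamma function}\label{gammasec}

Let $\mu(y)=\log\Lambda(y)$ be the branch on $\bC\setminus\bR_{\leq 0}$ which is real for $y>0$, and put
\[\varphi(x)=\frac{1}{e^x-1}-\frac{1}{x}+\frac{1}{2}=\frac{x}{12}+O(x^3).\]
The function $\varphi$ is odd, its poles lie on the imaginary axis, and it tends to $1/2$ as $x\to\infty$ in any closed subsector of the right half-plane.

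\begin{prop}\label{gamma}
\begin{itemize}
\item[(i)] If $\Re(z)>0$ and $\Re(u)>0$ then $\displaystyle\mu(z/u)=\int_0^\infty e^{-zs}\,\varphi(us)\,\frac{ds}{s}$.
\item[(ii)] If $\Im(y)>0$ then $\Lambda(y)\Lambda(-y)=(1-e^{2\pi i y})^{-1}$.
\end{itemize}
\end{prop}

\begin{proof}
For $u=1$, part (i) is Binet's first formula \cite[\S 12.31]{WW}. It follows for $u>0$ by rescaling $s$, and in general by analytic continuation. In (ii) we have $\log(-y)=\log(y)-\pi i$, so Euler's formula $\Gamma(y)\Gamma(-y)=-\pi/(y\sin\pi y)$ gives
\[\Lambda(y)\Lambda(-y)=\frac{y\,\Gamma(y)\Gamma(-y)}{2\pi i\, e^{\pi i y}}=\frac{-1}{2i\,e^{\pi i y}\sin\pi y}=\frac{1}{1-e^{2\pi i y}}.\qedhere\]
\end{proof}

\subsection{Double and triple sine functions}

The only fact we need about the multiple sine functions is their integral representation \cite[Proposition 2]{Nar}, which can serve as their definition. For $\Re(\omega_j)>0$ and $0<\Re(z)<\Re(\omega_1+\dots+\omega_m)$ it states that
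\[(-1)^m\log\sin_m(z\vb\omega_1,\dots,\omega_m)=\frac{\pi i}{m!}B_{m,m}(z\vb\omega_1,\dots,\omega_m)+\int_C\frac{e^{zs}}{\prod_j(e^{\omega_js}-1)}\frac{ds}{s},\]
where the multiple Bernoulli polynomial $B_{m,m}$ is $m!$ times the residue of the integrand at $0$. Following \cite{Con} we set
\[F(z\vb w,u)=e^{-\frac{\pi i}{2}B_{2,2}(z\vb w,u)}\sin_2(z\vb w,u),\]
\[G(z\vb w,u)=e^{\frac{\pi i}{6}B_{3,3}(z+w\vb w,w,u)}\sin_3(z+w\vb w,w,u).\]
In the region \eqref{normal} we therefore have
\begin{equation}\label{fg}
\log F(v\vb w,u)=\int_C\frac{e^{vs}}{(e^{ws}-1)(e^{us}-1)}\frac{ds}{s},\qquad
\log\frac{G(v\vb w,u)}{G(0\vb w,u)}=\int_C\frac{(1-e^{vs})\,e^{ws}}{(e^{ws}-1)^2(e^{us}-1)}\frac{ds}{s}.
\end{equation}

\subsection{Polylogarithms}\label{poly}

In the region \eqref{normal} the ratio $\eta=v/w$ lies in the simply-connected domain $\bC\setminus\big((-\infty,0]\cup[1,\infty)\big)$. For $d\in\bZ$ the series $\Li_d(e^{2\pi i\eta})=\sum_{n\geq 1}e^{2\pi i n\eta}/n^d$ converges when $\Im(\eta)>0$. It extends holomorphically to the whole domain, being obtained from $e^{2\pi i\eta}/(1-e^{2\pi i\eta})$ by repeated integration or differentiation. We always use this branch. Define
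\[h(s)=\frac{e^{vs}-1}{e^{ws}-1},\qquad L_d=\Big(\frac{w}{2\pi i}\Big)^{d-1}\big(\Li_d(e^{2\pi i v/w})-\zeta(d)\big).\]

\begin{lemma}\label{res}
If $0<\Re(v)<\Re(w)$ and $d\geq 2$, then $\int_C h(s)\,s^{-d}\,ds=L_d$.
\end{lemma}

\begin{proof}
Both sides are holomorphic in $(v,w)$, so we may assume $0<v<w$. Then $|e^{vs}|\leq\max(1,|e^{ws}|)$, so $h$ is uniformly bounded on the circles $|s|=(2N+1)\pi/w$, and we can close $C$ in the upper half-plane. The pole at $s=2\pi i n/w$ contributes $(w/2\pi i)^{d-1}(e^{2\pi i nv/w}-1)/n^d$.
\end{proof}

\section{Solution to the Riemann-Hilbert problem}

In this section we prove Theorem \ref{main}. In the first two subsections the point $(v,w)\in M$ is arbitrary, and the same notion of level is used for all rays.

\subsection{The estimate}

Fix a non-active ray $r$ and a class $\alpha\in\Gamma$. The $n$th bracket in \eqref{product} is the exponential of
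\[m_n(t)=\sum_{\gamma\in P_n(r)}\Omega(\gamma)\pair{\gamma}{\alpha}\cdot\mu\big(z(\gamma)/u\big).\]

\begin{prop}\label{key}
The series $\sum_{n\geq 0}m_n(t)$ converges locally uniformly on $\bH_r$, and there is a constant $k>0$ such that
\[\sum_{n\geq 0}|m_n(t)|\leq k\cdot\log(1+|t|)\qquad\text{for all }t\in\bH_r.\]
\end{prop}

\begin{proof}
Choose non-active rays $r',r''$ close to $r$, one on each side. By Section \ref{rays} they give rise to the same functions $m_n$. The half-plane $\bH_r$ is covered by a closed subsector of $\bH_{r'}$ and a closed subsector of $\bH_{r''}$. So it is enough to prove the claims, for every non-active $r$, on a closed subsector $\Sigma\subset\bH_r$.

Rescale so that $r=\bR_{<0}$. Changing the sign of $\delta$ does not alter levels, so we can assume $\Re(w)>0$. Proposition \ref{gamma}(i) gives
\begin{equation}\label{theta}
m_n(t)=\int_0^\infty\theta_n(s)\,\varphi(us)\,\frac{ds}{s},\qquad \theta_n(s)=\sum_{\gamma\in P_n(r)}\Omega(\gamma)\pair{\gamma}{\alpha}\,e^{-z(\gamma)s}.
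\end{equation}
Take an integer $N$ with $N\Re(w)>|\Re(v)|$. For $n\geq N$ the set $P_n(r)$ consists of $n\delta\pm\beta$ and $n\delta$, so
\[\theta_n(s)=\pair{\beta}{\alpha}\,(e^{-vs}-e^{vs})\cdot e^{-nws}+\pair{\delta}{\alpha}\,(e^{-vs}-2+e^{vs})\cdot n\,e^{-nws}.\]
As $s\to 0$ the two expressions in round brackets are $O(s)$ and $O(s^2)$, whereas $\sum_n|e^{-nws}|=O(s^{-1})$ and $\sum_n n|e^{-nws}|=O(s^{-2})$. Hence $\sum_{n\geq N}|\theta_n(s)|$ is bounded near $0$. As $s\to\infty$ it is $O(e^{-(N\Re(w)-|\Re(v)|)s})$. Each $\theta_n$ with $n<N$ is a finite sum of decaying exponentials. So there are constants $A>0$ and $0<c\leq 1$ with
\begin{equation}\label{bound}
\sum_{n\geq 0}|\theta_n(s)|\leq A\,e^{-cs},\qquad s>0.
\end{equation}
The function $\varphi$ vanishes at $0$ and is bounded on $-\Sigma$, so on this sector $|\varphi(x)|\leq A'(1-e^{-|x|})$ for some $A'$. For $t\in\Sigma$, Frullani's integral now gives
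\[\sum_{n\geq 0}|m_n(t)|\leq AA'\int_0^\infty e^{-cs}\big(1-e^{-|t|s}\big)\frac{ds}{s}=AA'\log\Big(1+\frac{|t|}{c}\Big)\leq\frac{AA'}{c}\log(1+|t|).\]
When $|t|\leq T$, the numbers $A'\int_0^\infty|\theta_n(s)|(1-e^{-Ts})\,ds/s$ form a summable majorant independent of $t$. This gives the locally uniform convergence.
\end{proof}

\subsection{Existence and uniqueness}

\begin{prop}\label{exist}
If $\xi$ is identically $1$ on $\Gamma_{\leq 1}$, then \eqref{product} solves Problem \ref{rh}, and there is no other solution.
\end{prop}

\begin{proof}
By Proposition \ref{key} the function $\Psi_{r,\alpha}=\exp(\sum_n m_n)$ is holomorphic and non-vanishing on $\bH_r$, and satisfies (RH2) and (RH3). It is multiplicative in $\alpha$, because each $m_n$ is additive. For $\gamma\in\Gamma_{\leq 1}$ we have $\Psi_{r,\gamma}=1$, and so $\Phi_{r,\gamma}(t)=e^{-Z(\gamma)/t}$.

Take $\Delta,r_1,r_2$ as in (RH1), and any $t\in\bH_{r_1}\cap\bH_{r_2}$. By \eqref{pr}, we obtain $P(r_2)$ from $P(r_1)$ by replacing each class $\gamma$ with $Z(\gamma)\in\Delta$ by the class $-\gamma$, which has the same level. For these classes $\Re(Z(\gamma)/t)\geq\epsilon|Z(\gamma)|$, with $\epsilon>0$ independent of $\gamma$. In particular $y_\gamma=z(\gamma)/u$ lies in the upper half-plane, since $2\pi i y_\gamma=-Z(\gamma)/t$. Truncate the products for $\Psi_{r_2,\alpha}$ and $\Psi_{r_1,\alpha}$ at level $N$. By Proposition \ref{gamma}(ii) their ratio is
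\[\prod\big(\Lambda(y_\gamma)\Lambda(-y_\gamma)\big)^{-\Omega(\gamma)\pair{\gamma}{\alpha}}=\prod\big(1-e^{-Z(\gamma)/t}\big)^{\Omega(\gamma)\pair{\gamma}{\alpha}},\]
taken over the active classes of level at most $N$ with $Z(\gamma)\in\Delta$. As $N\to\infty$ the right-hand side converges absolutely, because $e^{-Z(\gamma)/t}$ decays exponentially with the level. This proves (RH1).

Now let $\Psi'$ be a second solution. Suppose that $\alpha$ is a class for which the products in (RH1) are the same for both solutions. By the identity theorem, the ratios $\Psi'_{r,\alpha}/\Psi_{r,\alpha}$ glue to a non-vanishing holomorphic function $f$ on $\bC^*$. Finitely many of the $\bH_r$ cover $\bC^*$, so by (RH2) and (RH3) the function $f$ is entire, of polynomial growth, and has $f(0)=1$. It is thus a polynomial without zeros, and $f=1$. This applies first to $\alpha\in\Gamma_{\leq 1}$, for which the products are trivial. The two solutions therefore have the same components $\Phi_{r,\gamma}$ for all active $\gamma$, and then it applies to every $\alpha$.
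\end{proof}

\subsection{The closed form}\label{potential}

By uniqueness, we get the same solution whichever of the bases of Section \ref{symm} is used to form the product \eqref{product}. So to evaluate it we may assume \eqref{normal} and \eqref{levels}, and we do so for the rest of the paper. Summing a geometric series gives, for $s>0$,
\begin{equation}\label{geom}
\sum_{n\geq 0}\,\sum_{\gamma\in P_n(r)}\Omega(\gamma)\big(e^{-z(\gamma)s}-1\big)=e^{-vs}-1+\frac{e^{vs}-2+e^{-vs}}{e^{ws}-1}=h(s)-h(-s).
\end{equation}
Consider the potential
\begin{equation}\label{W}
W(v,w,u)=\int_0^\infty\big(h(s)-h(-s)\big)\,\varphi(us)\,\frac{ds}{s^2}.
\end{equation}
The integrand is $O((1+s)^{-2})$, locally uniformly in the parameters. So $W$ is holomorphic and can be differentiated under the integral sign. The same holds for the contour integral in \eqref{WC} below.

\begin{prop}\label{pot}
We have $\log\Psi_{r,\beta^\vee}=\partial W/\partial v$ and $\log\Psi_{r,\delta^\vee}=\partial W/\partial w$. Moreover
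\begin{equation}\label{WC}
W=\int_C\frac{h(s)}{e^{us}-1}\,\frac{ds}{s^2}+Q,\qquad Q=\frac{L_2}{2}-\frac{L_3}{u}+\frac{\pi i\,uv}{12w}.
\end{equation}
\end{prop}

\begin{proof}
Since $\partial z(\gamma)/\partial v=-\pair{\gamma}{\beta^\vee}$, the $v$-derivative of \eqref{geom} is $s\sum_n\theta_n(s)$, where the functions $\theta_n$ of \eqref{theta} are taken with $\alpha=\beta^\vee$. By \eqref{bound} we can integrate term by term, and so $\partial W/\partial v=\sum_n m_n$. The same argument works for $w$ and $\delta^\vee$.

As $\varphi$ is odd, $W$ is the principal value of the integral of $h(s)\varphi(us)/s^2$ over $\bR$. This function has a simple pole at $0$ with residue $uv/12w$. Hence
\[W=\int_C h(s)\,\varphi(us)\,\frac{ds}{s^2}+\frac{\pi i\,uv}{12w}.\]
Now insert the definition of $\varphi$ and apply Lemma \ref{res}.
\end{proof}

The next statement completes the proof of Theorem \ref{main}.

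\begin{thm}\label{closed}
In the normalisation \eqref{normal}, the solution to Problem \ref{rh} is given by $\Psi_{r,\beta}=\Psi_{r,\delta}=1$ and
\[\Psi_{r,\beta^\vee}(t)=F(v\vb w,-t)\cdot e^{\partial Q/\partial v},\qquad
\Psi_{r,\delta^\vee}(t)=\frac{G(v\vb w,-t)}{G(0\vb w,-t)}\cdot e^{\partial Q/\partial w}.\]
\end{thm}

\begin{proof}
The derivatives of the integral in \eqref{WC} with respect to $v$ and $w$ are the two integrals \eqref{fg}.
\end{proof}

\begin{remark}
The functions $\partial Q/\partial v$ and $\partial Q/\partial w$ are the expressions $Q_F$ and $Q_H$ of \cite[Section 5.1]{Con}, so these are the formulae of \cite[Theorem 5.2]{Con}. The growth condition is phrased there with a single exponent $k$ for all rays in a sector free of active rays, and this also follows from \eqref{theta}. For $\alpha=\beta^\vee$ or $\delta^\vee$, the proof of Proposition \ref{pot} shows that $\theta=\sum_n\theta_n$ is analytic at $0$, with $\theta(0)=2v/w-1$ or $-v^2/w^2$ respectively. Thus
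\[\theta(s)=\theta(0)e^{-s}+O(se^{-cs}),\qquad \varphi(x)=\tfrac12(1-e^{-|x|})+O\big(|x|/(1+|x|^2)\big),\]
the latter on closed subsectors of the right half-plane. Hence $\log\Psi_{r,\alpha}=\frac12\theta(0)\log(1+|t|)+O(1)$ on closed subsectors of $\bH_r$, with a coefficient depending only on $v/w$.
\end{remark}

\section{The $\tau$-function}

In this section we prove Theorem \ref{tauthm}. The $\tau$-function comes from the remaining partial derivative of $W$.

\subsection{The differential equations}

Define $\tau$ by
\[\log\tau=\frac{\partial W}{\partial u}=\int_0^\infty\big(h(s)-h(-s)\big)\,\varphi'(us)\,\frac{ds}{s}.\]
Rescaling $s$ in \eqref{W} shows that $W$ is homogeneous of degree $1$, so $\tau$ is homogeneous of degree $0$. By Proposition \ref{pot}, the equations \eqref{taueq} say that the mixed partial derivatives of $W$ commute. Differentiating \eqref{WC} with respect to $u$ gives the first formula of Theorem \ref{tauthm}, since the result is even in $u=-t$.

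\subsection{A product of $G$-functions}

For $y\in\bC\setminus\bR_{\leq 0}$ put $\nu(y)=\int_0^y x\mu'(x)\,dx$. In terms of the Barnes $G$-function $\mathcal{G}$ one has $e^{\nu(y)}=\mathcal{G}(1+y)\,e^{3y^2/4}(2\pi)^{-y/2}y^{-y^2/2}$, and the classical expansion of $\mathcal{G}$ becomes
\begin{equation}\label{barnes}
\nu(y)\sim\zeta'(-1)-\frac{1}{12}\log y+\sum_{g\geq 2}\frac{B_{2g}}{2g\,(2g-2)}\,y^{2-2g}
\end{equation}
as $y\to\infty$ in any sector $|\arg y|\leq\pi-\epsilon$; see \cite[(5.17.4)--(5.17.7)]{DLMF}. Apart from the value of the constant term, this is just Stirling's series substituted into $\nu(y)=y\mu(y)-\int_0^y\mu(x)\,dx$.

Differentiating Proposition \ref{gamma}(i) with respect to $u$ gives $\frac{\partial}{\partial z}\nu(z/u)=-\int_0^\infty e^{-zs}\varphi'(us)\,ds$. Since $\varphi'(us)=O((1+s)^{-2})$, we can integrate along the segment from $0$ to $z$ to get
\[\nu(z/u)=\int_0^\infty\big(e^{-zs}-1\big)\,\varphi'(us)\,\frac{ds}{s}.\]
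The absolute values of the terms $n\geq 1$ of the outer sum in \eqref{geom} add up to $O(se^{-cs})$ for some $c>0$. So we may integrate term by term, and obtain
\begin{equation}\label{tauprod}
\log\tau=\nu\Big(\frac{v}{u}\Big)+\sum_{n\geq 1}\bigg(\nu\Big(\frac{nw-v}{u}\Big)-2\,\nu\Big(\frac{nw}{u}\Big)+\nu\Big(\frac{nw+v}{u}\Big)\bigg).
\end{equation}

\subsection{Asymptotic expansion}

The numerators in \eqref{tauprod} lie in the convex cone spanned by $v$ and $w-v$, and grow linearly with $n$. So for $t\in\bH_r$ all the arguments of $\nu$ lie in one sector $|\arg y|\leq\pi-\epsilon$. If we truncate \eqref{barnes} with error $O(|y|^{-2N})$, where $N\geq 1$, then the total error in \eqref{tauprod} is $O(|t|^{2N}\sum_n n^{-2N})=O(|t|^{2N})$. We can therefore substitute \eqref{barnes} into \eqref{tauprod} and sum each of its terms separately.

The constant terms cancel for $n\geq 1$, leaving $\zeta'(-1)$. With $\eta=v/w$, the logarithmic terms add up to $-\frac{1}{12}\big(\log(w/u)+S(\eta)\big)$, where
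\begin{equation}\label{sine}
S(\eta)=\log\eta+\sum_{n\geq 1}\log\Big(1-\frac{\eta^2}{n^2}\Big)=\log\frac{\sin\pi\eta}{\pi}=-\Li_1(e^{2\pi i\eta})-\pi i\eta+\frac{\pi i}{2}-\log(2\pi).
\end{equation}
Here we used Euler's product for the sine; the branches can be checked for real parameters, when $0<\eta<1$. This accounts for the first three terms of the expansion in Theorem \ref{tauthm}, and for the term $g=1$.

Finally let $j=2g-2\geq 2$. The term $y^{-j}$ contributes
\[\Big(\frac{u}{w}\Big)^{j}\bigg(\sum_{n\in\bZ}\frac{1}{(\eta+n)^{j}}-2\zeta(j)\bigg)=\frac{1}{(j-1)!}\Big(\frac{2\pi i t}{w}\Big)^{j}\Big(\Li_{1-j}(e^{2\pi i\eta})+\frac{B_j}{j}\Big),\]
by the $j$th derivative of \eqref{sine} and Euler's formula $2\zeta(j)=-(2\pi i)^jB_j/j!$. Multiplying by $B_{2g}/(2g\cdot j)$ gives the $g$th term of both series. This proves Theorem \ref{tauthm}.

\end{document}
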